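\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\operatorname{\mathbb E}}
\newcommand{\PP}{\operatorname{\mathbb P}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\vare}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\mh}{\widehat m}
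\newcommand{\rh}{\widehat\varrho}
\newcommand{\distr}{\stackrel{\mathcal D}{\longrightarrow}}
\newcommand{\stoch}{\stackrel{\mathbb P}{\longrightarrow}}
\newcommand{\OP}{O_{\mathbb P}}
\newcommand{\oP}{o_{\mathbb P}}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\begin{center}
{\bfseries\Large Statistical inference of multi-type Galton--Watson\\[2mm]
processes with immigration beyond the critical case}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the conditional least squares estimators of the offspring mean matrix and of its spectral radius $\vr$ for positively regular $d$-type Galton--Watson processes with immigration and finite second moments. The limit theorem of K\"ormendi and Pap for nondegenerate critical 2-type processes is extended to sequences of processes with $\vr_n\to1$ and $n(\vr_n-1)\to c\in(-\infty,\infty]$. We then treat the supercritical case, which they left open, assuming that reproduction is not deterministic. We give a necessary and sufficient condition for consistency of the matrix estimator. It fails as soon as some eigenvalue satisfies $|\lambda|^2<\vr$. We also find the limit distribution, for $d=2$ in all cases, and for general $d$ under a nondegeneracy condition which holds, in particular, whenever the estimator is consistent.
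\end{abstract}

\section{Introduction}

The offspring means of a branching process often have to be estimated from the generation sizes alone, and conditional least squares (CLS) is the standard method. For single-type processes with immigration the theory covers all three regimes, see Klimko and Nelson \cite{KN} and Wei and Winnicki \cite{WW}. For critical processes with two types, special models were treated by Barczy et al.\ \cite{BIP} and Isp\'any et al.\ \cite{IKP}. K\"ormendi and Pap \cite[Theorem 3.1]{KP} handled general critical positively regular 2-type processes with finite eighth moments, and the thesis \cite{Kor} also allows an unknown immigration mean. The supercritical case is stated as open in \cite{KP}.

Write $m$ for the offspring mean matrix, $\vr$ for its spectral radius, $\mh_n$ for the CLS estimator of $m$, and $\rh_n$ for the spectral radius of $\mh_n$. In the nondegenerate case the theorem of K\"ormendi and Pap says that $n^{1/2}(\mh_n-m)$ and $n(\rh_n-1)$ converge in law to functionals of a squared Bessel process. For a single type with $m>1$ the estimator is consistent, with error of order $m^{-n/2}$.

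We remove the hypothesis $\vr=1$, allowing any number of types and assuming only second moments. The single-type result turns out to be misleading.
\begin{itemize}
\item If $n(\vr_n-1)$ has a finite limit, the critical rates persist. If $\vr_n\to1$ and $n(\vr_n-1)\to\infty$, the error of $\mh_n$ increases to order $(\vr_n-1)^{1/2}$ (Theorem \ref{near}).
\item For fixed $\vr>1$ we characterize consistency (Theorem \ref{cons}). Apart from degeneracies, $\mh_n$ is consistent if and only if no eigenvalue has $|\lambda|^2<\vr$, those with $|\lambda|^2=\vr$ are algebraically simple, and those with $|\lambda|^2>\vr$ are geometrically simple.
\item We find the supercritical limit law (Theorems \ref{super} and \ref{two}). In the nondegenerate inconsistent cases even $\rh_n$ is inconsistent, and its limit law has unbounded support.
\end{itemize}

Several ideas come from earlier work. The comparison of $|\lambda|^2$ with $\vr$ is due to Kesten and Stigum \cite{KS}. Estimation of eigenvalues of $m$ in the supercritical case was studied by Asmussen and Keiding \cite{AK} and Carvalho \cite{Car}. Shete and Sriram \cite{SS} and Maaouia and Touati \cite{MT} estimate $m$ from data richer than the generation sizes, and \cite{MT} also discusses least squares briefly. Reading an explosive sample backwards goes back to Anderson \cite{And}. For vector autoregressions, Nielsen \cite{Nie} discovered that explosive roots of geometric multiplicity above one make least squares inconsistent, see also Phillips and Magdalinos \cite{PM2}; this is one of the obstructions in Theorem \ref{cons}. The two regimes of Theorem \ref{near} appear for single-type branching processes in Sriram \cite{Sri} and for autoregressions in Phillips and Magdalinos \cite{PM1}, respectively. The proof of that theorem starts from the decomposition used in \cite{KP}.

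Section \ref{S2} introduces the model and Section \ref{S3} states the results. In Section \ref{S4} we decompose the supercritical process. The proofs follow in Sections \ref{S5}--\ref{S7}. Appendix \ref{AppA} gives moment estimates, and Appendix \ref{AppB} states the two limit theorems that we quote.

\section{Preliminaries on multi-type Galton--Watson models with immigration}\label{S2}

Let $d\ge2$, $X_0=0$ and
\[
X_k=\sum_{i=1}^d\sum_{j=1}^{X_{k-1,i}}\xi_{k,j,i}+\vare_k,\qquad k\ge1 .
\]
The vectors $\xi_{k,j,i},\vare_k\in\ZZ_+^d$ are independent, the law of $\xi_{k,j,i}$ depends only on $i$, and the $\vare_k$ are identically distributed. Let $m$ be the matrix with columns $\EE\xi_{1,1,i}$, and put $b=\EE\vare_1$, $V_i=\var(\xi_{1,1,i})$, $V_\vare=\var(\vare_1)$.

\emph{Throughout, the second moments are finite, $b\neq0$, and the process is positively regular}, that is, some power of $m$ has positive entries. We write $r(\cdot)$ for the spectral radius and $\vr=r(m)$. The right and left Perron vectors $u,v$ are normalized by $\sum_iu_i=v^\top u=1$. Put
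\[
V=\sum_{i=1}^du_iV_i,\qquad U_k=v^\top X_k,\qquad \eta_k=X_k-mX_{k-1},\qquad M_k=\eta_k-b .
\]
The $M_k$ are martingale differences for $\cF_k=\sigma(X_1,\dots,X_k)$, and
\begin{equation}\label{cv}
\var(M_k\mid\cF_{k-1})=\sum_{i=1}^dX_{k-1,i}V_i+V_\vare .
\end{equation}
The offspring part $M_k^\xi=M_k-(\vare_k-b)$ lies a.s.\ in the range of $V$. The condition $V=0$ means that reproduction is deterministic. The letter $C$ denotes constants, $|\cdot|$ is the Euclidean or the operator norm, and $^*$ is the conjugate transpose.

For an eigenvalue $\lambda$ of $m$ let
\[
\nu_\lambda=\dim\{w\in\CC^d: w^\top m=\lambda w^\top,\ Vw=0\}.
\]
The condition $\nu_\lambda=0$ is the Hautus controllability condition. For $d=2$ and $\lambda\ne\vr$ it is the nondegeneracy condition of \cite{KP}. A left eigenvector $w$ with $Vw=0$ satisfies, almost surely,
\begin{equation}\label{AR}
w^\top[\xi_{1,1,1},\dots,\xi_{1,1,d}]=\lambda w^\top,\qquad
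w^\top X_k=\lambda w^\top X_{k-1}+w^\top\vare_k .
\end{equation}
Hence the process stays in a fixed hyperplane unless
\begin{equation}\tag{E}
\PP(w^\top\vare_1\neq0)>0\quad\text{for every left eigenvector $w$ with $Vw=0$.}
\end{equation}

If $\vr>1$, we call $\lambda$ \emph{small}, \emph{borderline} or \emph{large} according as $|\lambda|^2<\vr$, $|\lambda|^2=\vr$ or $|\lambda|^2>\vr$. Let $P_\lambda$ be the spectral projection onto the generalized eigenspace $E_\lambda\subset\CC^d$. Let $P_-,P_0,P_+$ be the sums of the $P_\lambda$ over the three classes, and put $P=P_0+P_+$. Negative powers of $m$ are taken on $\ran P$. The following facts are classical.

\begin{Lem}\label{W}
Let $\vr>1$. Then $\EE|\eta_k|^2\le C\vr^k$, and $\vr^{-k}X_k\to Wu$ a.s., where $0<W<\infty$ a.s. For large $\lambda$, the vectors $\zeta_{k,\lambda}:=m^{-k}P_\lambda X_k$ converge a.s.\ to a limit $\zeta_\lambda$.
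\end{Lem}

\begin{proof}
The bound follows from \eqref{cv} and $\EE U_k=v^\top b\sum_{i<k}\vr^i$. Hence $\sum_k\theta^{-k}|\eta_k|<\infty$ a.s.\ for $\theta>\sqrt\vr$. Both convergences now follow from $X_k=\sum_{i\le k}m^{k-i}\eta_i$ and $\vr^{-k}m^k\to uv^\top$. Finally, $W\ge\vr^{-k}W_k$, where $W_k$ is the limit of the Perron martingale of the family founded by $\vare_k$. These martingales are bounded in $L^2$, so the $W_k$ are i.i.d.\ with mean $v^\top b>0$. Thus a.s.\ one of them is positive.
\end{proof}

Let $\chi(z)=\sum_{i=0}^d\chi_iz^i$ be the characteristic polynomial of $m$, and put $B_i=\sum_{l=i}^d\chi_lm^{l-i}$. This is a monic polynomial in $m$ of degree $d-i$. By the Cayley--Hamilton theorem,
\begin{equation}\label{CH}
\Xi_k:=\sum_{i=0}^d\chi_iX_{k+i}=\sum_{i=1}^dB_i\eta_{k+i},\qquad k\ge0 .
\end{equation}

\section{Main results}\label{S3}

As in \cite{KP}, the immigration mean $b$ is known. Put
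\[
A_n=\sum_{k=1}^nX_{k-1}X_{k-1}^\top,\qquad D_n=\sum_{k=1}^nM_kX_{k-1}^\top,\qquad \Omega_n=\{\det A_n>0\}.
\]
On $\Omega_n$ the CLS estimator is unique, and
\[
\mh_n=\sum_{k=1}^n(X_k-b)X_{k-1}^\top A_n^{-1}=m+D_nA_n^{-1},\qquad \rh_n=r(\mh_n).
\]
Every statement on convergence or consistency of these estimators includes the assertion $\PP(\Omega_n)\to1$.

We begin with processes at or near criticality. For a critical process let $Q$ be a real $(d-1)\times d$ matrix with kernel $\RR u$, and put
\[
\beta=v^\top b,\qquad \sigma^2=v^\top Vv,\qquad \Sigma=\sum_{j\ge0}Qm^jV(m^\top)^jQ^\top .
\]
Let $G$ be a $d\times(d-1)$ matrix of independent standard normal variables.

\begin{Thm}\label{near}
For each $n$, let $\mh_n$ be computed from a process with offspring mean matrix $m_n$, and let $\vr_n=r(m_n)$. Suppose that the offspring and immigration laws converge weakly, together with their second moments, to those of a critical process for which $\nu_\lambda=0$ for all $\lambda\ne1$. Then $\Sigma$ is invertible, and the following hold.

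\textup{(i)} If $n(\vr_n-1)\to c\in\RR$, then
\[
\bigl(n^{1/2}(\mh_n-m_n),\ n(\rh_n-\vr_n)\bigr)\distr
\left(\frac{(\int_0^1\cY_t^2\,\dd t)^{1/2}}{\int_0^1\cY_t\,\dd t}\,V^{1/2}G\Sigma^{-1/2}Q,\
\frac{\sigma\int_0^1\cY_t^{3/2}\,\dd\cB_t}{\int_0^1\cY_t^2\,\dd t}\right),
\]
where $\dd\cY_t=(\beta+c\cY_t)\,\dd t+\sigma\cY_t^{1/2}\dd\cB_t$, $\cY_0=0$, and $\cB$ is a standard Wiener process independent of $G$.

\textup{(ii)} If $n(\vr_n-1)\to\infty$, then
\[
\left(\frac{\mh_n-m_n}{(\vr_n-1)^{1/2}},\ \frac{\vr_n^{n/2}}{\vr_n-1}(\rh_n-\vr_n)\right)\distr
\left(\frac1{\sqrt2}V^{1/2}G\Sigma^{-1/2}Q,\ \frac{2\sigma Z}{\sqrt{3\cW}}\right).
\]
Here $G,Z,\cW$ are independent, $Z$ is standard normal, and $\cW$ has the gamma law with shape $2\beta/\sigma^2$ and scale $\sigma^2/2$, with $\cW=\beta$ if $\sigma=0$.
\end{Thm}

\begin{Rem}
Take $d=2$, a fixed critical process, and $Q=w^\top$, where $w$ is a left eigenvector of the second eigenvalue $\lambda$. Then $\Sigma=w^\top Vw/(1-\lambda^2)$, and (i) gives the nondegenerate case of \cite[Theorem 3.1]{KP}, with second moments in place of eighth moments.
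\end{Rem}

From now on in this section the process is fixed and supercritical.

\begin{Thm}\label{cons}
Let $\vr>1$ and $V\ne0$. Then $\mh_n\stoch m$ if and only if \textup{(E)} holds and each eigenvalue $\lambda$ of $m$ satisfies one of the following:
\begin{itemize}
\item[\textup{(a)}] $|\lambda|^2>\vr$, and $\lambda$ has geometric multiplicity one;
\item[\textup{(b)}] $|\lambda|^2=\vr$, $\lambda$ has algebraic multiplicity one, and $\nu_\lambda=0$.
\end{itemize}
\end{Thm}

We describe the limit law under the condition
\begin{equation}\tag{N}
\nu_\lambda=0\ \text{ for small and borderline $\lambda$,}\qquad \nu_\lambda\le1\ \text{ for large $\lambda$.}
\end{equation}
The limit is a regression of Gaussian noise on deterministic and Gaussian sequences, constrained to vanish on a random subspace. We define these objects in turn.

\emph{The deterministic regressors.} If $\lambda$ is not small, write $mP_\lambda=\lambda\ee^{N_\lambda}P_\lambda$, where $N_\lambda=P_\lambda N_\lambda P_\lambda$ is nilpotent, and set $N_\lambda^0:=P_\lambda$. Define
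\[
q_\lambda=\begin{cases}\max\{s\ge1:\rank N_\lambda^{s-1}\ge1\}&\text{if $\lambda$ is large,}\\
\max\{s\ge1:\rank N_\lambda^{s-1}\ge s\}&\text{if $\lambda$ is borderline,}\end{cases}
\qquad q=\sum_{|\lambda|^2\ge\vr}q_\lambda .
\]
Index the coordinates of $\CC^q$ by the pairs $(\lambda,s)$ with $0\le s<q_\lambda$. For $j\in\ZZ_+$ let $\phi_j\in\CC^q$ have entries $\lambda^{-j}(-j)^s/s!$. Let $F_n$ be the $d\times q$ matrix with columns $N_\lambda^sX_n$.

\emph{The noise and the Gaussian regressors.} Let $e_0,e_1,\dots$ be independent centered normal vectors with $\var(e_j)=\vr^{-j}V$, and put
\begin{equation}\label{Gam}
\Gamma_j=\sum_{i>j}m^{i-j-1}P_-e_i-\sum_{i=1}^jm^{i-j-1}Pe_i,\qquad j\in\ZZ_+ .
\end{equation}

\emph{The random subspace.} For large $\lambda$ put $K_\lambda=\spn\{N_\lambda^s\zeta_\lambda:s<q_\lambda\}$. For borderline $\lambda$ fix a basis of $E_\lambda$ made of Jordan chains $f,N_\lambda f,N_\lambda^2f,\dots$, choosing real bases for real eigenvalues and conjugate bases for conjugate ones. We say that $N_\lambda^af$ has \emph{height} $a$. Let $\Theta_t$ multiply the basis vectors of height $a$ by $t^a$, and let $\pi_\lambda=\lim_{t\to\infty}\Theta_t^{-1}P_\lambda$. Put
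\[
\gamma_\lambda=\vr^{-1/2}\int_0^1\ee^{(1-t)N_\lambda}\pi_\lambda V^{1/2}\,\dd\cB^\lambda_t,\qquad
K_\lambda=\lim_{t\to\infty}\Theta_t\spn\{N_\lambda^s\gamma_\lambda:s<q_\lambda\}.
\]
For real $\lambda$, $\cB^\lambda$ is a standard $d$-dimensional Wiener process. Otherwise it is $(\cB'+\mathrm i\cB'')/\sqrt2$ with two independent such processes. We take $\cB^{\bar\lambda}=\overline{\cB^\lambda}$. Apart from this relation, the $\cB^\lambda$, the sequence $(e_j)$ and the process $(X_k)$ are independent. Finally, let $K=\bigoplus K_\lambda$. If $m$ is diagonalizable, $K$ is just the span of the vectors $\zeta_\lambda$ and $\gamma_\lambda$.

\begin{Thm}\label{super}
Let $\vr>1$, assume \textup{(E)} and \textup{(N)}, and put $\Delta_n=\mh_{n+1}-m$. Almost surely $K$ is a well-defined $m$-invariant subspace of dimension $q$, and a unique pair $(H,L)\in\CC^{d\times q}\times\CC^{d\times d}$ minimizes
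\[
\sum_{j\ge0}|e_j-H\phi_j-L\Gamma_j|^2\qquad\text{subject to }L|_K=0 .
\]
Moreover,
\begin{equation}\label{mainlim}
\bigl(\vr^{-n/2}\Delta_nF_n,\ \Delta_n,\ \rh_{n+1}\bigr)\distr\bigl(\sqrt W H,\ L,\ r(m+L)\bigr).
\end{equation}

\textup{(i)} If $q=d$, then $L=0$, $H=(\sum_je_j\phi_j^*)(\sum_j\phi_j\phi_j^*)^{-1}$, and
\[
\vr^{-n/2}\Delta_nm^n(P_++n^{1/2}P_0)\distr\sqrt W HF^{-1},\qquad
\vr^{n/2}(\rh_{n+1}-\vr)\distr W^{-1/2}v^\top H_{(\vr,0)} .
\]
Here $F$ has columns $N_\lambda^s\zeta_\lambda$ for large $\lambda$ and $\sqrt W\gamma_\lambda$ for borderline $\lambda$, and $H_{(\vr,0)}$ is the column of $H$ with index $(\vr,0)$.

\textup{(ii)} If $q<d$, then a.s.\ $L\ne0$ and $r(m+L)\ge\vr$. Further, $\PP(r(m+L)>t)>0$ for every $t$.
\end{Thm}

\begin{Rem}
Conditions (E) and (N) hold if $V$ is invertible. By \eqref{AR} they also hold, whatever the offspring laws are, if no eigenvalue other than $\vr$ is an algebraic integer.

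If $m$ is supercritical and close to a positively regular critical matrix, all its eigenvalues other than $\vr$ are small. So the consistency found in \cite{KP} is lost under arbitrarily small fixed supercritical perturbations. This is a defect of the estimator: by Lemma \ref{W}, $|X_n|/|X_{n-1}|\to\vr$ a.s.
\end{Rem}

For two types we can drop (N). Let $\lambda$ be the second eigenvalue and $w$ a real left eigenvector for it. Let $\mu$ and $\tau^2$ be the mean and the variance of $w^\top\vare_1$. For a sequence $(f_j)$ write $\widetilde f_j=f_j-(1-\vr^{-2})\vr^{-j}\sum_{i\ge0}\vr^{-i}f_i$.

\begin{Thm}\label{two}
Let $d=2$, $\vr>1$, $V\neq0$, and assume \textup{(E)}. Then exactly one row of the table below applies, and
\[
t_ns_n\vr^{-n/2}(\mh_{n+1}-m)\distr\frac{\sqrt W}{I}\sum_{j\ge0}y_j\widetilde e_j\,w^\top .
\]
\begin{center}\small\upshape
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cl|c|c|c|c}
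&case&$s_n$&$t_n$&$y_j$&$I$\\\hline
1&$\lambda^2>\vr$, or $Vw=0$ and $|\lambda|>1$&$\lambda^n$&$1$&$\lambda^{-j}\lim_k\lambda^{-k}w^\top X_k$&$\sum\widetilde y_j^{\,2}$\\
2&$Vw\ne0$, $\lambda^2=\vr$&$\sqrt n\lambda^n$&$1$&$\lambda^{-j}\sqrt Ww^\top\gamma_\lambda$&$\sum\widetilde y_j^{\,2}$\\
3&$Vw\ne0$, $\lambda^2<\vr$&$\vr^{n/2}$&$1$&$\sqrt Ww^\top\Gamma_j$&$\sum\widetilde y_j^{\,2}$\\
4&$Vw=0$, $\lambda=0$&$1$&$n$&i.i.d.\ copies of $w^\top\vare_1$&$\mu^2+\tau^2$\\
5&$Vw=0$, $\lambda=1$, $\mu\ne0$&$\mu n$&$n$&$1$&$1/3$\\
6&$Vw=0$, $|\lambda|=1$, $(1+\lambda)\mu=0<\tau$&$\tau\sqrt n\lambda^n$&$n$&$\lambda^j\cB_1$&$\int_0^1\cB_t^2\dd t$\\
7&$Vw=0$, $\lambda=-1$, $\tau=0$&$\mu$&$n$&$\mathbf 1\{n-j\text{ odd}\}$&$1/2$
\end{tabular}
\end{center}
The copies in row 4 and the standard Wiener process $\cB$ in row 6 are independent of $W$ and $(e_j)$. In row 7 the limit is taken along even $n$ or along odd $n$.
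\end{Thm}

\begin{Rem}
Three situations are not covered. If $V=0$, the model is an ordinary vector autoregression. If $d\ge3$, $V\ne0$ and (N) fails, Theorem \ref{cons} shows that $\mh_n$ is inconsistent, but we do not identify a limit law. Finally, we do not extend the degenerate critical case of \cite{KP} to nearly critical sequences.
\end{Rem}

\section{Decomposition of the process}\label{S4}

In this section $\vr>1$. Let $\cH_k$ be the $\sigma$-field generated by the whole immigration sequence and by the $\xi_{l,j,i}$ with $l\le k$.

\begin{Lem}\label{innov}
Let $R_n$ be $\cH_n$-measurable elements of a Polish space such that $(W,R_n)\distr(W,R)$ along a subsequence. Then, along it and jointly with this convergence,
\[
\bigl(\vr^{-(n+i-1)/2}M_{n+i}\bigr)_{1\le i\le J}\distr\bigl(\sqrt WV^{1/2}Z_i\bigr)_{1\le i\le J}
\]
for each $J$. Here the $Z_i$ are independent standard normal vectors, independent of $(W,R)$.
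\end{Lem}

\begin{proof}
We may replace $M_k$ by $M_k^\xi$. By Lemma \ref{W} and the classical central limit theorem,
\[
\EE\bigl(\exp\{\mathrm i\vr^{-(k-1)/2}\theta^\top M_k^\xi\}\mid\cH_{k-1}\bigr)\to\exp\{-W\theta^\top V\theta/2\}
\]
a.s.\ and in $L^1$. Up to a negligible error, $W$ can be replaced everywhere by the $\cH_n$-measurable variable $\vr^{-n}U_n$. Now condition successively on $\cH_{n+J-1},\dots,\cH_n$.
\end{proof}

The next lemma has an analogue for continuous state processes in Barczy et al.\ \cite{BPP}.

\begin{Lem}\label{nonzero}
Assume \textup{(E)}. Let $w$ be a left eigenvector for $\lambda$, where either $\lambda$ is large, or $Vw=0$ and $|\lambda|>1$. Then $\zeta:=\lim_k\lambda^{-k}w^\top X_k\neq0$ a.s.
\end{Lem}

\begin{proof}
Suppose $Vw\ne0$. We have $\lambda^n\vr^{-n/2}\zeta=R_n+R_n'$ with
\[
R_n=\vr^{-n/2}w^\top X_n,\qquad R'_n=\sum_{i\ge1}\lambda^{-i}\vr^{-n/2}w^\top\eta_{n+i}.
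\]
The series converges in $L^2$ uniformly in $n$. Regard $R_n$ as a point of the Riemann sphere. By compactness and Lemma \ref{innov}, along a subsequence $(R_n,R_n')\distr(R,\sqrt WR')$, where $R'$ is a nonconstant Gaussian variable independent of $(W,R)$. The portmanteau theorem gives $\PP(\zeta=0)\le\PP(R=-\sqrt WR')=0$.

If $Vw=0$, then $\zeta=\sum_{k\ge1}\lambda^{-k}w^\top\vare_k$. If $w^\top\vare_1$ is constant, $\zeta\ne0$ by (E). Otherwise $\zeta$ has no atoms. Indeed, $\lambda\zeta=w^\top\vare_1+\zeta'$, where $\zeta'$ is a copy of $\zeta$ independent of $\vare_1$. So the finite set $\mathcal A$ of atoms of maximal mass satisfies $\lambda\mathcal A-y=\mathcal A$ for each possible value $y$ of $w^\top\vare_1$. Thus $\mathcal A$ is invariant under a nonzero translation, and must be empty.
\end{proof}

Put $X_k=\eta_k=M_k=0$ for $k\le0$, and let $e_{n,j}=\vr^{-n/2}M_{n+1-j}$. Define $\Gamma_{n,j}$ by \eqref{Gam} with $\vr^{-n/2}\eta_{n+1-i}$ in place of $e_i$. Solve the recursion $X_k=mX_{k-1}+\eta_k$ forwards on $\ran P_-$ and backwards on $\ran P$. This gives
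\begin{equation}\label{deco}
X_{n-j}=m^{-j}PX_n+\vr^{n/2}\Gamma_{n,j},\qquad j\in\ZZ_+ .
\end{equation}
Sequences indexed by $j$ are regarded as elements of $\ell^2$. For borderline $\lambda$ put
\[
\gamma_{n,\lambda}=n^{-1/2}\lambda^{-n}\Theta_n^{-1}P_\lambda X_n .
\]

\begin{Lem}\label{joint}
We have
\[
\bigl(W,(\zeta_{n,\lambda}),(\gamma_{n,\lambda}),(e_{n,j}),(\Gamma_{n,j})\bigr)\distr
\bigl(W,(\zeta_\lambda),(\sqrt W\gamma_\lambda),(\sqrt We_j),(\sqrt W\Gamma_j)\bigr).
\]
If $\lambda$ is borderline and $\nu_\lambda=0$, then $\gamma_\lambda$ has a density on $E_\lambda$, or on $E_\lambda\cap\RR^d$ when $\lambda$ is real.
\end{Lem}

\begin{proof}
Since $\Theta_n^{-1}N_\lambda=n^{-1}N_\lambda\Theta_n^{-1}$ on $E_\lambda$,
\begin{equation}\label{gn}
\gamma_{n,\lambda}=n^{-1/2}\sum_{k=1}^n\lambda^{-k}\ee^{(1-k/n)N_\lambda}\Theta_n^{-1}P_\lambda\eta_k .
\end{equation}
Replacing $\Theta_n^{-1}P_\lambda\eta_k$ by $\pi_\lambda M_k$ changes this by $o(1)$ in $L^2$. We obtain martingale arrays which satisfy the Lindeberg condition by Lemma \ref{mom}(c). Moreover, $\vr^{-k}\var(M_k\mid\cF_{k-1})\to WV/\vr$ a.s. For continuous $f$ and borderline $\lambda,\lambda'$, the average
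\[
\frac1n\sum_{k=1}^n\Bigl(\frac{\vr}{\lambda\lambda'}\Bigr)^kf(k/n)
\]
tends to $\int_0^1f$ if $\lambda'=\bar\lambda$, and to $0$ otherwise. So the conditional covariances converge to $W\EE(\gamma_\lambda\gamma_{\lambda'}^\top)$. Theorem \ref{MCLT}, applied to real and imaginary parts, gives the convergence of the first three components.

By \eqref{gn}, $\gamma_{n,\lambda}-\gamma_{n-J,\lambda}\stoch0$ for fixed $J$. Thus Lemma \ref{innov}, used at time $n-J$, adds any finite number of the $e_{n,j}$. For some $\theta<1$ we have $|m^iP_-|\le C\theta^i\vr^{i/2}$, and also $|m^{-i}P|\le C(i+1)^d\vr^{-i/2}$. Hence the series defining $\Gamma_{n,j}$ converges in $L^2$ uniformly in $n$, and
\[
\EE|e_{n,j}|^2+\EE|\Gamma_{n,j}|^2\le C(j+1)^{2d+2}\vr^{-j}.
\]
This yields the convergence in $\ell^2$.

The coordinate functionals of height $0$ are linearly independent left eigenvectors. If $\nu_\lambda=0$, it follows that $\ran(\pi_\lambda V^{1/2})=\ran\pi_\lambda$. The spaces $N_\lambda^a\ran\pi_\lambda$ span $E_\lambda$, so the covariance of $\gamma_\lambda$ is nonsingular on $E_\lambda$. For nonreal $\lambda$ the Gaussian vector $\gamma_\lambda$ is circularly symmetric. The last assertion follows.
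\end{proof}

The next result isolates the part of \eqref{deco} that dominates $\vr^{n/2}$.

\begin{Pro}\label{signal}
Assume \textup{(E)} and \textup{(N)}. Then a.s.\ $K$ is well defined, $m$-invariant and of dimension $q$. With probability tending to one, $F_n$ has rank $q$. Its Moore--Penrose inverse satisfies $|F_n^\dagger|=\oP(\vr^{-n/2})$, and $\ran F_n\distr K$ jointly with the convergence in Lemma \ref{joint}. Moreover,
\begin{equation}\label{deco2}
X_{n-j}=F_n\phi_{n,j}+\vr^{n/2}\Gamma'_{n,j},\qquad j\in\ZZ_+,
\end{equation}
where $(\phi_{n,j}-\phi_j)_j$ and $(\Gamma'_{n,j}-\Gamma_{n,j})_j$ tend to $0$ in $\ell^2$ in probability.
\end{Pro}

\begin{proof}
It suffices to treat each block $F_{n,\lambda}=[N_\lambda^sX_n]_{s<q_\lambda}$ separately, starting from
\begin{equation}\label{taylor}
m^{-j}P_\lambda X_n=\sum_{s\ge0}\lambda^{-j}\frac{(-j)^s}{s!}N_\lambda^sX_n .
\end{equation}
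Write $N=N_\lambda$ and $p=q_\lambda$.

Let $\lambda$ be large. Then $N^p=0$, so \eqref{taylor} already has the required form. A nonzero row of $N^{p-1}$ is a left eigenvector, so $N^{p-1}\zeta_\lambda\ne0$ a.s.\ by Lemma \ref{nonzero}. Hence the vectors $N^s\zeta_\lambda$, $s<p$, are linearly independent, and their span $K_\lambda$ is invariant. We have $F_{n,\lambda}=m^n[N^s\zeta_{n,\lambda}]_{s<p}$. The range of the second factor is $m$-invariant and tends to $K_\lambda$. Since $|m^{-n}P_\lambda|=o(\vr^{-n/2})$, all the assertions follow.

Let $\lambda$ be borderline. Order the Jordan basis by decreasing heights $a_1\ge a_2\ge\dots$. Since $\rank N^{s-1}=\#\{i:a_i\ge s-1\}$, the definition of $p$ says that
\begin{equation}\label{heights}
a_i\ge p-1\quad(i\le p),\qquad a_i\le p-1\quad(i>p).
\end{equation}
Write the coordinate matrix of $[N^s\gamma_\lambda]_{s<p}$ as $\binom{G_1}{G_2}$, with $G_1$ of size $p\times p$. Define $G_{n,1},G_{n,2}$ from $\gamma_{n,\lambda}$ in the same way, and split $\Theta_n=\diag(\Theta_{n,1},\Theta_{n,2})$ accordingly.

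We claim that $\det G_1$ is a nonzero polynomial in $\gamma_\lambda$. Choose distinct positive numbers $z_1,\dots,z_p$. In each chain, give the coordinate of height $a$ the value $\sum_iz_i^a$, summed over the indices $i\le p$ of basis vectors in that chain. By \eqref{heights}, $G_1$ is then, up to permutations, the product of a block diagonal matrix with blocks $(z_i^a)_{a,i}$ and the matrix $(z_i^{-s})_{i,s}$. The heights in each block are consecutive, so both factors are invertible by Vandermonde's formula. This proves the claim. By Lemma \ref{joint}, $G_1$ is a.s.\ invertible and $G_{n,1}^{-1}=\OP(1)$.

Now $N^sX_n=\lambda^nn^{1/2-s}\Theta_nN^s\gamma_{n,\lambda}$. Hence $F_{n,\lambda}$ has the left inverse
\[
\lambda^{-n}n^{-1/2}\diag(n^s)_{s<p}\,G_{n,1}^{-1}\,[\Theta_{n,1}^{-1},\,0],
\]
which is $\OP(\vr^{-n/2}n^{-1/2})$ by \eqref{heights}. The range of $F_{n,\lambda}$ is the graph of the matrix $\Theta_{n,2}G_{n,2}G_{n,1}^{-1}\Theta_{n,1}^{-1}$. For $i>p\ge i'$, its $(i,i')$ entry converges in law, jointly with everything else, to
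\[
(G_2G_1^{-1})_{i,i'}\mathbf 1\{a_i=a_{i'}\}.
\]
The same computation shows that $K_\lambda$ exists and is the graph of this limit matrix. It contains all basis vectors of height above $a_p$ and lies in the span of those of height at least $a_p$. Therefore it is invariant.

It remains to handle the terms of \eqref{taylor} with index $t\ge p$. Let $\binom{g_1}{g_2}$ be the coordinates of $N^t\gamma_{n,\lambda}$. Then
\[
N^tX_n=F_{n,\lambda}\diag(n^{s-t})_{s<p}\,G_{n,1}^{-1}g_1
+\lambda^nn^{1/2-t}\binom{0}{\Theta_{n,2}(g_2-G_{n,2}G_{n,1}^{-1}g_1)} .
\]
By \eqref{heights} this is $F_{n,\lambda}\OP(n^{-1})+\OP(\vr^{n/2}n^{-1/2})$. Substituting into \eqref{taylor} and \eqref{deco} gives \eqref{deco2}.
\end{proof}

\section{Proof of Theorem \ref{near}}\label{S5}

Parameters of the $n$th process carry the index $n$, and they converge to those of the limit process. We omit this index from the random variables and take $n$ large.

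Put $Q_n=Q(I-u_nv_n^\top)$, so that $Q_n\to Q$. The inverse of $\binom{v_n^\top}{Q_n}$ has the form $[u_n,R_n]$, with $R_n$ convergent. Then $Q_nm_n=a_nQ_n$, where $a_n=Q_nm_nR_n$ converges to a matrix $a$. The eigenvalues of $a$ are those of $m$ other than $1$. Thus $|a_n^k|\le C\theta^k$ for some $\theta<1$, and $\Sigma=a\Sigma a^\top+QVQ^\top$. If $\Sigma$ were singular, its kernel would be $a^\top$-invariant, so it would contain an eigenvector $z$ of $a^\top$, and $VQ^\top z=0$. Then $w=Q^\top z$ would contradict the hypothesis $\nu_\lambda=0$.

In case (i) put $h=s=n$. In case (ii) put $h=(\vr_n-1)^{-1}$ and $s=h\vr_n^n$. In both cases $h\to\infty$, $s\ge\max(h,n)$ and $|\vr_n-1|\le C/h$. Define
\[
x_k=U_k/s,\qquad y_k=Q_nX_k/\sqrt s,\qquad \mu_k=M_k/\sqrt s,\qquad \omega_k=\EE x_k .
\]
These satisfy
\begin{equation}\label{rec}
x_k=\vr_nx_{k-1}+\frac{\beta_n}s+\frac{v_n^\top\mu_k}{\sqrt s},\qquad
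y_k=a_ny_{k-1}+\frac{Q_nb_n}{\sqrt s}+Q_n\mu_k .
\end{equation}
Unspecified sums and maxima run over $k\le n$. In case (i) all the estimates below also hold over $k\le nT$ for any fixed $T$.

The sequence $\omega_k$ increases, $\max\omega_k\le C$, and $\sum\omega_k\le Ch$. We have $|y_k|^2\le C\sum_{i\le k}\theta^{k-i}|\eta_i|^2/s$. So by Lemma \ref{mom}(c) the variables $(|\mu_k|^2+|y_k|^2)/\omega_k$ are uniformly integrable in $n$ and $k\ge1$. Together with Doob's inequality for the submartingale $\vr_n^{-k}U_k$, this gives
\begin{equation}\label{est1}
\max x_k+\frac1h\sum(x_k+|y_k|^2+|\mu_k|^2)=\OP(1),\qquad \max(|y_k|+|\mu_k|)=\oP(\sqrt h).
\end{equation}
In particular, $s^{-1/2}\sum|y_k|=\OP(\sqrt h)$ by the Cauchy--Schwarz inequality. By \eqref{rec} and \eqref{cv},
\begin{gather}
\max|x_k-x_{k-1}|=\oP(1),\qquad \sum|x_k-x_{k-1}|^2=\OP(1),\label{est2}\\
\var(\mu_k\mid\cF_{k-1})=x_{k-1}V+r_k,\qquad \max|r_k|+\frac1h\sum|r_k|=\oP(1).\label{est3}
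\end{gather}
For the last line, note that $|r_k|\le o(1)x_{k-1}+C|y_{k-1}|/\sqrt s+C/s$.

\begin{Lem}\label{aver}
Uniformly in $N\le n$,
\[
\sum_{k<N}x_k^py_k=\oP(h)\quad(p=1,2),\qquad
\sum_{k<N}x_k^p(y_ky_k^\top-x_k\Sigma)=\oP(h)\quad(p=0,1).
\]
\end{Lem}

\begin{proof}
Multiply the recursion for $y_k$ by $x_{k-1}^p$ and sum over $1\le k\le N$. By \eqref{est1}, \eqref{est2} and the Cauchy--Schwarz inequality, the left side is $\sum_{k<N}x_k^py_k+\OP(\sqrt h)$. The drift contributes $\OP(h/\sqrt s)$. The martingale has predictable variation $\OP(h)$, so it is uniformly $\OP(\sqrt h)$ by Lenglart's inequality. Since $(I-a_n)^{-1}$ is bounded, the first assertion follows.

Next, with $\delta_k=y_ky_k^\top-\EE(y_ky_k^\top\mid\cF_{k-1})$,
\[
y_ky_k^\top=a_ny_{k-1}y_{k-1}^\top a_n^\top+x_{k-1}QVQ^\top+r_k'+\delta_k,\qquad \sum|r_k'|=\oP(h).
\]
Multiply by $x_{k-1}^p$ and sum. By \eqref{est1} and \eqref{est2} the left side is $S_N+\oP(h)$, where $S_N=\sum_{k<N}x_k^py_ky_k^\top$.

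In the martingale $\sum x_{k-1}^p\delta_k$ we may truncate $x_{k-1}$ at a large constant, by \eqref{est1}. Split $y_ky_k^\top$ according as $|y_k|^2\le t\omega_k$ or not, and center both parts. The first part gives a martingale whose maximum is $O(t\sqrt h)$ in $L^2$. The $L^1$ norms of the second parts sum to at most $\epsilon(t)h$, where $\epsilon(t)\to0$ as $t\to\infty$ by uniform integrability. Hence, uniformly in $N$,
\[
S_N-a_nS_Na_n^\top=QVQ^\top\sum_{k<N}x_k^{p+1}+\oP(h).
\]
The maps $S\mapsto S-a_nSa_n^\top$ converge to an invertible map, and the second assertion follows.
\end{proof}

Put $z_k=(1,x_k,y_k^\top)^\top$ and $Z_k=h^{-1/2}z_{k-1}\otimes\mu_k$. By \eqref{est1}, \eqref{est3} and Lemma \ref{aver}, uniformly in $N$,
\begin{equation}\label{bracket}
\sum_{k\le N}\var(Z_k\mid\cF_{k-1})=\frac1h\sum_{k<N}
\begin{bmatrix}x_k&x_k^2&0\\x_k^2&x_k^3&0\\0&0&x_k^2\Sigma\end{bmatrix}\otimes V+\oP(1).
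\end{equation}
The $Z_k$ satisfy the conditional Lindeberg condition. Indeed, put $l_k=|z_k|^2(x_k+1/s)/h$. Then $\sum l_k=\OP(1)$ and $\max l_k=\oP(1)$, so Lemma \ref{mom}(a) gives
\[
\sum\EE\bigl(|Z_k|^2\mathbf 1\{|Z_k|>\epsilon\}\mid\cF_{k-1}\bigr)\le\psi\bigl(\epsilon^2/\max l_k\bigr)\sum l_k\stoch0 .
\]

Let $\cN^{(n)}_N=h^{-1/2}\sum_{k\le N}\mu_kx_{k-1}$, $\cP^{(n)}_N=h^{-1/2}\sum_{k\le N}\mu_ky_{k-1}^\top$ and $I_{n,p}=h^{-1}\sum_{k<n}x_k^p$. Put $\Delta=\mh_n-m_n$. Since $X_k/\sqrt s=\sqrt s\,u_nx_k+R_ny_k$, the normal equations and Lemma \ref{aver} give
\begin{equation}\label{normal}
\bigl[\sqrt{sh}\,\Delta u_n,\ \sqrt h\,\Delta R_n\bigr]
\bigl(\diag(I_{n,2},I_{n,1}\Sigma)+\oP(1)\bigr)=\bigl[\cN_n^{(n)},\ \cP_n^{(n)}\bigr].
\end{equation}

\emph{Case} (i). By \eqref{rec} and \eqref{bracket}, Theorem \ref{step} applies to $(x_{\lfloor nt\rfloor},\cN^{(n)}_{\lfloor nt\rfloor},\cP^{(n)}_{\lfloor nt\rfloor})$. The limit solves
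\begin{gather*}
\dd\cY_t=(\beta+c\cY_t)\,\dd t+(\cY_t^+)^{1/2}v^\top V^{1/2}\dd\cB'_t,\\
\dd\cN_t=(\cY_t^+)^{3/2}V^{1/2}\dd\cB'_t,\qquad
\dd\cP_t=\cY_t^+V^{1/2}\,\dd\cB''_t\,\Sigma^{1/2},
\end{gather*}
with independent standard Wiener processes $\cB'$ in $\RR^d$ and $\cB''$ in $\RR^{d\times(d-1)}$. The first equation has a pathwise unique strong solution by the Yamada--Watanabe theorem, and the other two are explicit. Jointly, $I_{n,p}\distr\int_0^1\cY_t^p\dd t$, which is a.s.\ positive because $\beta>0$. Given $\cB'$, the matrix $\cP_1$ has the law of $(\int_0^1\cY_t^2\dd t)^{1/2}V^{1/2}G\Sigma^{1/2}$.

\emph{Case} (ii). Put
\[
W_{n,k}=\vr_n^{-k}U_k/h=\frac1h\sum_{i\le k}\vr_n^{-i}(\beta_n+v_n^\top M_i).
\]
From $\EE|M_i|^2\le Ch\vr_n^i$ we obtain
\begin{equation}\label{cauchy}
\EE(W_{n,k'}-W_{n,k})^2\le C\vr_n^{-k},\qquad k'\ge k .
\end{equation}
Case (i), with $\lfloor h\rfloor$ as time scale, gives $W_{n,\lfloor Th\rfloor}\distr\ee^{-T}\cY_T$, where $c=1$. This limit has the gamma law with shape $2\beta/\sigma^2$ and scale $\sigma^2(1-\ee^{-T})/2$, or equals $\beta(1-\ee^{-T})$ if $\sigma=0$. Let $T\to\infty$. As $n/h\to\infty$, \eqref{cauchy} shows that $\cW_n:=W_{n,\lfloor n/2\rfloor}\distr\cW$.

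By \eqref{cauchy} we also have $h^{-1}\sum\EE|x_k-\vr_n^{k-n}\cW_n|\to0$. With \eqref{est1} this gives $I_{n,p}=\cW_n^p/p+\oP(1)$ for $p=1,2,3$. The indices $k\le n/2$ contribute $\oP(1)$ to \eqref{bracket}, hence also to $\cN_n^{(n)}$ and $\cP_n^{(n)}$. Divide the remaining terms by $\cW_n^{3/2}$ and $\cW_n$, respectively. Their conditional covariances then have constant limits. Since $\cW_n$ is $\cF_{\lfloor n/2\rfloor}$-measurable, Theorem \ref{MCLT} applies under $\PP(\,\cdot\mid\cW_n\in J)$ for every compact interval $J\subset(0,\infty)$ whose interior is charged by the law of $\cW$. Hence
\[
\bigl(\cW_n,\cN_n^{(n)},\cP_n^{(n)}\bigr)\distr
\bigl(\cW,\ (\cW^3/3)^{1/2}V^{1/2}Z',\ (\cW^2/2)^{1/2}V^{1/2}G\Sigma^{1/2}\bigr),
\]
where $Z'$ is a standard normal vector and $\cW,Z',G$ are independent.

In both cases the Gram matrix in \eqref{normal} has an a.s.\ invertible limit. So $\PP(\Omega_n)\to1$, and \eqref{normal} gives the joint limit of $\sqrt{sh}\,\Delta u_n$ and $\sqrt h\,\Delta R_n$. Since $\Delta=\Delta u_nv_n^\top+\Delta R_nQ_n$, we obtain the stated limit of $\sqrt h\,\Delta$.

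In particular, $\mh_n\stoch m$. The Perron root of $m$ is simple and strictly dominant. Thus, with probability tending to one, $\rh_n$ is an eigenvalue of $\mh_n$, and its left eigenvector $\widehat v_n$ with $\widehat v_n^\top u_n=1$ satisfies $\widehat v_n\stoch v$. The identity
\begin{equation}\label{perron}
\rh_n-\vr_n=\widehat v_n^\top(\mh_n-m_n)u_n
\end{equation}
now gives the stated limit of $\sqrt{sh}\,(\rh_n-\vr_n)$.\qed

\section{Proofs of Theorems \ref{super} and \ref{two}}\label{S6}

\noindent\textbf{Proof of Theorem \ref{super}.}
Let $\cR=\sum_{i<d}m^i\ran V\subset\CC^d$. First we show that
\begin{equation}\label{KR}
K+\cR=\CC^d\qquad\text{a.s.}
\end{equation}
This subspace is $m$-invariant. If it is proper, some left eigenvector $w$ annihilates it, and then $Vw=0$. By (N), the eigenvalue $\lambda$ of $w$ is large, and $w$ is a multiple of one of finitely many deterministic vectors. Lemma \ref{nonzero} gives $w^\top\zeta_\lambda\ne0$ a.s. This contradicts $\zeta_\lambda\in K$.

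Let the columns of $O$ form an orthonormal basis of $K^\perp$. We claim that a.s.\ the $d$ coordinate sequences of $(\phi_j,O^*\Gamma_j)$ are linearly independent. Those of $\phi$ are. By \eqref{Gam}, $\Gamma_{j-1}=m\Gamma_j+e_j$. So, as in \eqref{CH}, for $j\ge d$,
\[
\sum_{i=0}^d\chi_i\Gamma_{j-i}=\sum_{i=1}^dB_ie_{j+1-i},\qquad\text{while}\qquad \sum_{i=0}^d\chi_i\phi_{j-i}=0 .
\]
For $j=d,2d,\dots$ the first expressions are independent Gaussian vectors with support $\cR\cap\RR^d$. Hence they a.s.\ span $\cR$. If $w^\top K=0$ and $(w^\top\Gamma_j)$ is a combination of the coordinates of $\phi$, it follows that $w^\top\cR=0$. Then $w=0$ by \eqref{KR}. This proves the claim, and with it the existence and uniqueness of $(H,L)$.

By Skorokhod's representation we may assume that the convergences in Lemma \ref{joint} and Proposition \ref{signal} hold almost surely. Choose orthonormal bases $O_n\to O$ of $(\ran F_n)^\perp$. Then $I=F_nF_n^\dagger+O_nO_n^*$, so
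\[
\vr^{-n/2}\Delta_nX_{n-j}=(\vr^{-n/2}\Delta_nF_n)\,F_n^\dagger X_{n-j}+(\Delta_nO_n)\,\vr^{-n/2}O_n^*X_{n-j}.
\]
Thus $(\vr^{-n/2}\Delta_nF_n,\Delta_nO_n)$ is the coefficient of the least squares regression of $(e_{n,j})$ on $(F_n^\dagger X_{n-j},\vr^{-n/2}O_n^*X_{n-j})$. By \eqref{deco2} these regressors converge in $\ell^2$ to $(\phi_j,\sqrt WO^*\Gamma_j)$, whose Gram matrix is invertible. Hence $\PP(\Omega_{n+1})\to1$, and the coefficient converges to $(\sqrt WH,LO)$. Therefore
\[
\Delta_n=(\vr^{-n/2}\Delta_nF_n)(\vr^{n/2}F_n^\dagger)+\Delta_nO_nO_n^*\to LOO^*=L .
\]
The spectral radius is continuous, so \eqref{mainlim} holds, jointly with the convergence in Lemma \ref{joint}.

Suppose $q=d$. Then there is no small eigenvalue, and $q_\lambda=\dim E_\lambda$ for all $\lambda$. By \eqref{heights} the borderline eigenvalues are simple. Therefore $F_n=m^n(P_++n^{1/2}P_0)F_n'$, where $F_n'$ has columns $N_\lambda^s\zeta_{n,\lambda}$ and $\gamma_{n,\lambda}$ and converges to the invertible matrix $F$. This gives the first limit in (i). The column of $F_n$ with index $(\vr,0)$ is $U_nu$. Hence $\vr^{n/2}\Delta_nu\distr W^{-1/2}H_{(\vr,0)}$, and the second limit follows as in \eqref{perron}.

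Suppose $q<d$. Since $u\in K$, we have $(m+L)u=\vr u$, so $r(m+L)\ge\vr$. Condition on $K$, which is independent of $(e_j)$. Some left eigenvector $w$, with eigenvalue $\lambda$, annihilates $K$, and $Vw\ne0$ by \eqref{KR}. Let $\Gamma^\circ$ and $\psi$ be the residuals of $\Gamma$ and of $(1,0,0,\dots)$ after orthogonal projection onto the span of the coordinates of $\phi$. This span is closed under conjugation and contains no nonzero finitely supported sequence. So $\psi$ is real, $\psi_0=\sum_j\psi_j^2>0$, and $\Gamma_0^\circ=\sum_j\psi_j\Gamma_j$.

The term of $w^\top\Gamma_0^\circ$ containing $e_1$ is $\psi_0w^\top e_1$. For small $\lambda$ this is immediate from \eqref{Gam}. For the other $\lambda$ it follows from $\sum_{j\ge0}\psi_j\lambda^{-j}=0$. Hence $w^\top\Gamma_0^\circ\ne0$ a.s., and so $O^*\Gamma_0^\circ\ne0$. Now
\[
L=\Bigl(\sum_je_j\Gamma_j^{\circ*}O\Bigr)\Bigl(\sum_jO^*\Gamma_j^\circ\Gamma_j^{\circ*}O\Bigr)^{-1}O^*=e_0g^*+L',
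\]
where $(g,L')$ is independent of $e_0$, $0\ne g\perp K$, and $\ran L'\subset\ran V$. In particular, $L\ne0$ a.s. For large $|z|$,
\[
\det(zI-m-L)=\det(zI-m-L')\bigl(1-g^*(zI-m-L')^{-1}e_0\bigr).
\]
If this did not depend on $e_0\in\ran V$, we would have $g^*(m+L')^iV=0$ for all $i$. By induction $g^*(m+L')^i=g^*m^i$, so $g\perp\cR$, contrary to \eqref{KR}. Thus, given $(g,L')$, some coefficient of the characteristic polynomial of $m+L$ is a nonconstant affine function of the Gaussian vector $e_0$. Consequently $r(m+L)$ is unbounded.\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{two}.}
Since $V\ne0$, some offspring vector takes two different values. If $Vw=0$, then $w$ is orthogonal to their difference, so a multiple of $w$ has coprime integer entries. By \eqref{AR}, $\lambda\in\ZZ$. Together with (E), this shows that the table is exhaustive.

Put $Y_k=w^\top X_k$. Then $X_k=U_ku+Y_kw'$, where $w'$ is the right eigenvector for $\lambda$ with $w^\top w'=1$. We claim that, jointly with $(W,(e_{n,j}))$, the sequence $(Y_{n-j}/s_n)_j$ converges to $(y_j)$ in finite-dimensional distributions, and that in rows 4--7 also $(ns_n^2)^{-1}\sum_{k\le n}Y_k^2\distr I$.

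In rows 1--3 this follows from Lemma \ref{joint}; in row 1 we include the a.s.\ convergent sequence $\lambda^{-n}Y_n$ in Lemma \ref{innov}. In rows 4--7, \eqref{AR} gives $Y_k=w^\top\vare_k$ if $\lambda=0$, and $\lambda^kY_k=\sum_{i\le k}\lambda^iw^\top\vare_i$ if $\lambda=\pm1$. The law of large numbers and the functional central limit theorem give the limits in the table. These limits are unaffected by deleting $\vare_1,\dots,\vare_k$, while $\vr^{-k}U_k\to W$. So they are independent of $W$. As $(Y_k)$ is $\cH_0$-measurable, Lemma \ref{innov} proves the claim.

Write $[M,Y]=\sum_{k=0}^nM_{k+1}Y_k$, $[U,Y]=\sum_{k=0}^nU_kY_k$, and so on. With $\Delta_n=\mh_{n+1}-m$, the normal equations give
\[
\Delta_nw'=\frac{[M,Y]-[M,U][U,Y]/[U,U]}{[Y,Y]-[U,Y]^2/[U,U]},\qquad
\Delta_nu=\frac{[M,U]-\Delta_nw'\,[U,Y]}{[U,U]} .
\]
The $L^2$ norms of $e_{n,j}$ and $\vr^{-n}U_{n-j}$ decay geometrically in $j$, uniformly in $n$. Those of $Y_{n-j}/s_n$ are bounded, and they decay geometrically in rows 1--3. So we can pass to the limit term by term, except in $[Y,Y]$ for rows 4--7, which is covered by the claim.

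In the formula for $\Delta_nw'$, the numerator divided by $\vr^{n/2}s_n$ tends to $\sqrt W\sum_jy_j\widetilde e_j$. The denominator divided by $t_ns_n^2$ tends to $I$. We have $I>0$ a.s.: use Lemma \ref{nonzero} in row 1, Lemma \ref{joint} in row 2, the linear independence proved above in row 3, and (E) in row 4. Finally,
\[
\Delta_nu=\OP(\vr^{-n/2})+|\Delta_nw'|\,\OP(|s_n|\vr^{-n})
\]
is negligible, because $t_n|s_n|=o(\vr^n)$. Since $\Delta_n=\Delta_nuv^\top+\Delta_nw'w^\top$, the theorem follows.\qed

\section{Proof of Theorem \ref{cons}}\label{S7}

The stated conditions imply (N) and $q=d$, so they are sufficient by Theorem \ref{super}.

Conversely, suppose that $\PP(\Omega_n)\to1$ and $\mh_n\stoch m$. Then (E) holds. Put $T_n=A_n^{-1}$ on $\Omega_n$ and $T_n=0$ elsewhere. We show that, along a subsequence,
\begin{equation}\label{goal}
|T_n|=\oP(\vr^{-n}).
\end{equation}
The conditions on the eigenvalues will follow from this.

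\emph{Step 1: the subsequence.} On $\Omega_n$ put $\kappa_n=\log(\det A_{n+d+1}/\det A_n)\ge0$. The matrices $A_n$ increase and have integer entries. So on $\Omega_N$,
\[
\sum_{n=N}^{2N}\kappa_n\le(d+1)\log\det A_{2N+d+1}\le d(d+1)\log(1+\Tr A_{2N+d+1}).
\]
By Jensen's inequality the right side has mean $O(N)$. Hence $\EE(\kappa_n\mathbf 1_{\Omega_N})\le C$ for some $n\in[N,2N]$. Thus $\kappa_n=\OP(1)$ along a deterministic subsequence. From now on $n$ runs through it.

\emph{Step 2: the last observations.} Put $g_k=T_{k+1}X_k$. On $\Omega_{k+1}$ we have $\mh_{k+1}-m=M_{k+1}g_k^\top+D_kT_{k+1}$, and both $g_k$ and $D_kT_{k+1}$ are $\cF_k$-measurable. Multiply on the left by $y^\top$, where $y^\top Vy>0$. Lemma \ref{ball} gives $g_k=\oP(\vr^{-k/2})$ along the full sequence.

From $X_{n+j}=A_{n+j+1}g_{n+j}$ we obtain, on $\Omega_n$ and for $0\le j\le d$,
\[
(1-X_{n+j}^\top g_{n+j})T_nX_{n+j}=g_{n+j}+\sum_{i=0}^{j-1}(X_{n+i}^\top g_{n+j})T_nX_{n+i}.
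\]
Here $|X_{n+i}^\top g_{n+j}|\le1$, since these numbers are entries of an orthogonal projection matrix. Moreover,
\[
1-X_{n+j}^\top g_{n+j}=\det A_{n+j}/\det A_{n+j+1}\ge\ee^{-\kappa_n},
\]
an identity familiar from Lai and Wei \cite{LW}. By induction, $T_nX_{n+j}=\oP(\vr^{-n/2})$ for $0\le j\le d$.

\emph{Step 3: the filtered process.} By \eqref{CH}, $\vr^{n/2}T_n\Xi_n\stoch0$. Lemma \ref{ball} then gives, for each $i$,
\begin{equation}\label{TB}
T_nB_iV^{1/2}=\oP(\vr^{-n}),\qquad |T_nB_iV_\vare^{1/2}|+\Bigl|T_n\sum_lB_lb\Bigr|=\oP(\vr^{-n/2}).
\end{equation}
We can write $M_k=V^{1/2}M_k'+V_\vare^{1/2}M_k''$ with $\EE|M_k'|^2\le C\vr^k$ and $\EE|M_k''|^2\le C$. Put
\[
\epsilon_n=\sum_{k<n}|T_n\Xi_k|^2+\sum_{j<d}|T_nX_{n+j}|^2 .
\]
By Step 2 and \eqref{TB}, the second sum and the terms containing $M'_k$ contribute $\oP(\vr^{-n})$. The other terms can be bounded either by \eqref{TB} or by means of $|T_n|$. Therefore
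\begin{equation}\label{eps}
\epsilon_n=\oP(n\vr^{-n})\qquad\text{and}\qquad \epsilon_n\le\oP(\vr^{-n})+\OP(n)|T_n|^2 .
\end{equation}

\emph{Step 4: inverting the filter.} For a sequence $f$ let $\|f\|^2=\sum_{k=0}^{n-1}|f_k|^2$ and $(Sf)_k=f_{k+1}$. Solving a first order recursion forwards or backwards gives
\[
\|f\|\le\begin{cases}C(|f_0|+\|(S-\lambda)f\|),&|\lambda|<1,\\
n(|f_n|+\|(S-\lambda)f\|),&|\lambda|=1,\\
C(|f_n|+\|(S-\lambda)f\|),&|\lambda|>1.\end{cases}
\]
Let $y$ be a unit eigenvector of $T_n$ with eigenvalue $t$, and put $f_k=y^\top T_nX_k=ty^\top X_k$. Then $\|f\|^2=t$ and $(\chi(S)f)_k=y^\top T_n\Xi_k$. Apply the inequalities to the linear factors of $\chi$, beginning with those for which $|\lambda|<1$. We find that every eigenvalue $t$ of $T_n$ satisfies
\begin{equation}\label{gap}
t\le Ct^2\Tr A_d+Cn^{2d}\epsilon_n .
\end{equation}
If all eigenvalues of $m$ have modulus above one, we obtain instead $|T_n|\le C\epsilon_n$. In that case the two bounds in \eqref{eps}, used one after the other, prove \eqref{goal}.

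\emph{Step 5: no eigenvalue has $|\lambda|\le1$.} Let $w$ be a left eigenvector for such a $\lambda$. Suppose $Vw\ne0$. Since $w^\top P=0$, \eqref{deco} and Lemma \ref{joint} give $w^*A_nw=\OP(\vr^n)$. By \eqref{TB} with $B_d=I$, on $\Omega_n$,
\[
0<(w^*Vw)^2\le(w^*A_nw)(w^*VT_nVw)=\oP(1),
\]
which is impossible.

Suppose $Vw=0$. By \eqref{AR}, $w^*A_nw=\OP(n^3)$. By (E), a.s.\ $w^\top\vare_k\not\to0$, so $w^*A_nw\to\infty$ a.s. The ordered eigenvalues $\alpha_1(n)\le\dots\le\alpha_d(n)$ of $A_n$ increase with $n$. Let $p$ be the random number of those that stay bounded. Take a limit point $\mathcal T\subset\CC^d$ of the spans of the first $p$ eigenvectors. Because $A_n$ increases, the quadratic forms $A_n$ are uniformly bounded on the unit sphere of $\mathcal T$. So $w\notin\mathcal T$, and $p<d$. The min-max principle on $\mathcal T\oplus\CC w$ gives
\[
\alpha_{p+1}(n)\le C'(1+w^*A_nw)
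\]
with an a.s.\ finite random $C'$. Thus $t=1/\alpha_{p+1}(n)$ tends to $0$, while $1/t=\OP(n^3)$. Dividing \eqref{gap} by $t$ and using \eqref{eps} gives $1\le\oP(1)$, again a contradiction. This completes the proof of \eqref{goal}.

\emph{Step 6: the conditions \textup{(a)} and \textup{(b)}.} Suppose that $\lambda$ satisfies neither. We construct random vectors $w_n$, whose norms tend in probability to a positive constant, such that
\[
\sum_{j\ge0}|w_n^\top m^{-j}PX_n|^2=\OP(\vr^n).
\]
By \eqref{deco} and Lemma \ref{joint} this gives $w_n^*A_nw_n=\OP(\vr^n)$, which contradicts \eqref{goal}. There are four cases.
\begin{itemize}
\item If $\lambda$ is small, take any left eigenvector.
\item If $\lambda$ is not small and has geometric multiplicity at least two, take a unit left eigenvector with $w_n^\top X_n=0$.
\item If $\lambda$ is borderline and $\nu_\lambda>0$, take a left eigenvector $w$ with $Vw=0$. By \eqref{AR}, $w^\top X_n=\OP(\vr^{n/2})$.
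\item In the remaining case $\lambda$ is borderline, $\nu_\lambda=0$, and there is a Jordan chain of length at least two. Let $w^{(0)},w^{(1)}$ be its coordinate functionals of heights $0$ and $1$, and put $z_a=w^{(a)\top}X_n$. By Lemma \ref{joint}, $\lambda^{-n}n^{-a-1/2}z_a$ converges in law to an a.s.\ nonzero limit. Take $w_n=w^{(0)}-(z_0/z_1)w^{(1)}$. Then $w_n\stoch w^{(0)}$ and $w_n^\top m^{-j}PX_n=j\lambda^{-j}z_0^2/z_1$, where $z_0^2/z_1=\OP(\vr^{n/2}n^{-1/2})$.
\end{itemize}
This proves the theorem.\qed

\appendix
\bigskip
\noindent{\bfseries\Large Appendices}

\section{Estimations of moments}\label{AppA}

\begin{Lem}\label{mom}
The following statements hold for a fixed process, and uniformly for the processes of Theorem \ref{near} with $n$ large.
\begin{itemize}
\item[\textup{(a)}] There is a bounded function $\psi$, decreasing to $0$, such that $\Lambda_k=|M_k|^2/(1+U_{k-1})$ satisfies $\EE(\Lambda_k\mathbf 1\{\Lambda_k>t\}\mid\cF_{k-1})\le\psi(t)$ for all $t\ge0$ and $k\ge1$.
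\item[\textup{(b)}] $\EE U_k^2\le C(\EE U_k)^2$.
\item[\textup{(c)}] The variables $|M_k|^2/\EE U_k$, $k\ge1$, are uniformly integrable.
\end{itemize}
\end{Lem}

\begin{proof}
The squared norms of the offspring and immigration vectors are uniformly integrable. Given $\cF_{k-1}$, $M_k$ is a sum of at most $C(1+U_{k-1})$ independent centered such vectors. Truncate each of them at level $R$ and recenter. Then $M_k/(1+U_{k-1})^{1/2}$ is a sum of two terms. The first has conditional fourth moment at most $CR^4$. The second has a conditional second moment that tends to $0$ uniformly as $R\to\infty$. This proves (a).

From $\EE U_k=v^\top b\sum_{i<k}\vr^i$ we get $1+\EE U_{i-1}\le C\EE U_i$ and $\vr^{k-i}\EE U_i\le\EE U_k$ for $1\le i\le k$. Hence
\[
\var(U_k)=\sum_{i=1}^k\vr^{2(k-i)}\EE(v^\top M_i)^2\le C\EE U_k\sum_{i=1}^k\vr^{k-i}\le C(\EE U_k)^2,
\]
which proves (b). So $\Lambda_k'=(1+U_{k-1})/\EE U_k$ is bounded in $L^2$. Part (c) follows from
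\[
\EE\bigl(\Lambda_k\Lambda_k'\mathbf 1\{\Lambda_k\Lambda_k'>t^2\}\bigr)\le\psi(t)\EE\Lambda_k'+\psi(0)\EE\bigl(\Lambda_k'\mathbf 1\{\Lambda_k'>t\}\bigr).\qedhere
\]
\end{proof}

\begin{Lem}\label{ball}
Let $\vr>1$, and let $B_1,\dots,B_J$ be arbitrary real $d\times d$ matrices. Let $c_n\in\RR$ and $a_n\in\RR^d$ be $\cF_n$-measurable. Suppose that, along a subsequence,
\[
S_n:=c_n+\sum_{i=1}^Ja_n^\top B_iM_{n+i}\stoch0 .
\]
Then, along it, $\sigma_n^2:=c_n^2+\sum_{i=1}^Ja_n^\top B_i(\vr^nV+V_\vare)B_i^\top a_n\stoch0$.
\end{Lem}

\begin{proof}
Fix $R$ and let $\mathcal G_n=\{R^{-1}\le\vr^{-n}X_{n,l}\le R\text{ for all }l\}$. We work on this event, conditionally on $\cF_n$, and write $\EE_n,\PP_n$. The constants $C,c>0$ may depend on $R$. By \eqref{cv} and $V_l\le V/u_l$, we have $\EE_nS_n^2\le C\sigma_n^2$. Jensen's inequality gives
\[
\EE_n|S_n|\ge|c_n|,\qquad 2\EE_n|S_n|\ge\EE_n|a_n^\top B_iM_{n+i}| .
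\]

For i.i.d.\ centered variables $\theta_j$, the Marcinkiewicz--Zygmund inequality yields
\[
\EE\Bigl|\sum_{j\le N}\theta_j\Bigr|\ge c\EE\Bigl(\sum_{j\le N}\theta_j^2\Bigr)^{1/2}\ge c\sqrt N\EE|\theta_1| .
\]
For a fixed centered square integrable vector $\xi$, the seminorms $y\mapsto\EE|y^\top\xi|$ and $y\mapsto(\EE(y^\top\xi)^2)^{1/2}$ have the same kernel, so they are equivalent. Dropping independent centered summands does not increase an $L^1$ norm. Together these facts give
\[
\EE(|y^\top M_k|\mid\cF_{k-1})\ge c\Bigl(y^\top Vy\,\min_lX_{k-1,l}+y^\top V_\vare y\Bigr)^{1/2}.
\]
On $\mathcal G_n$ each coordinate of $X_{n+i-1}$ has conditional mean at least $c\vr^n$ and conditional variance at most $C\vr^n$. By Chebyshev's inequality it follows that $\EE_n|S_n|\ge c\sigma_n$ for large $n$. The Paley--Zygmund inequality gives $\PP_n(|S_n|\ge c\sigma_n/2)\ge1/C$. Hence
\[
\PP(\mathcal G_n\cap\{\sigma_n>\epsilon\})\le C\PP(|S_n|\ge c\epsilon/2)\to0 .
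\]
By Lemma \ref{W}, $\liminf_n\PP(\mathcal G_n)\to1$ as $R\to\infty$.
\end{proof}

\section{Convergence of martingales and random step processes}\label{AppB}

Let $(Z_{n,k})$ be an array of square integrable random vectors, adapted to filtrations $(\cF_{n,k})_k$. The conditional Lindeberg condition means that
\[
\sum_k\EE\bigl(|Z_{n,k}|^2\mathbf 1\{|Z_{n,k}|>\epsilon\}\mid\cF_{n,k-1}\bigr)\stoch0\qquad\text{for all }\epsilon>0 .
\]
The first result is the martingale central limit theorem, combined with the Cram\'er--Wold device; see \cite[Corollary 3.1]{HH} and \cite[Chapter 6]{HL}.

\begin{Thm}\label{MCLT}
Let $Z_{n,k}$, $k\le k_n$, be martingale differences satisfying the conditional Lindeberg condition, and let $\sum_k\var(Z_{n,k}\mid\cF_{n,k-1})\stoch\Lambda$. If $\Lambda$ is constant, then $\sum_kZ_{n,k}\distr\Lambda^{1/2}Z$ with $Z$ standard normal. If $\cF_{n,k}=\cF_k$ does not depend on $n$, then $\Lambda$ may be random, and $(R,\sum_kZ_{n,k})\distr(R,\Lambda^{1/2}Z)$ for every $\cF_\infty$-measurable random vector $R$, with $Z$ independent of $\cF_\infty$.
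\end{Thm}

The second is due to Isp\'any and Pap \cite[Corollary 2.2]{IP}.

\begin{Thm}\label{step}
Let $f$ and $g$ be continuous, and suppose that $\dd\cU_t=f(\cU_t)\dd t+g(\cU_t)\dd\cB_t$ has a unique weak solution for every initial value. Put $\cU^{(n)}_t=\sum_{k=1}^{\lfloor nt\rfloor}Z_{n,k}$. Suppose that, for each $T>0$, the conditional Lindeberg condition holds over $k\le nT$, and that
\[
\sum_{k\le nt}\EE(Z_{n,k}\mid\cF_{n,k-1})-\int_0^tf(\cU_s^{(n)})\,\dd s,\qquad
\sum_{k\le nt}\var(Z_{n,k}\mid\cF_{n,k-1})-\int_0^t(gg^\top)(\cU_s^{(n)})\,\dd s
\]
tend to $0$ in probability, uniformly in $t\le T$. Then $\cU^{(n)}$ converges in law, in the Skorokhod space, to the solution with $\cU_0=0$.
\end{Thm}

\begin{thebibliography}{99}\small

\bibitem{And} Anderson, T. W. (1959). On asymptotic distributions of estimates of parameters of stochastic difference equations. \emph{Ann. Math. Statist.} \textbf{30}, 676--687.

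\bibitem{AK} Asmussen, S. and Keiding, N. (1978). Martingale central limit theorems and asymptotic estimation theory for multitype branching processes. \emph{Adv. Appl. Probab.} \textbf{10}, 109--129.

\bibitem{BIP} Barczy, M., Isp\'any, M. and Pap, G. (2014). Asymptotic behavior of conditional least squares estimators for unstable integer-valued autoregressive models of order 2. \emph{Scand. J. Statist.} \textbf{41}, 866--892.

\bibitem{BPP} Barczy, M., Palau, S. and Pap, G. (2021). Asymptotic behavior of projections of supercritical multi-type continuous-state and continuous-time branching processes with immigration. \emph{Adv. Appl. Probab.} \textbf{53}, 1023--1060.

\bibitem{Car} Carvalho, M. L. (1997). A joint estimator for the eigenvalues of the reproduction mean matrix of a multitype Galton--Watson process. \emph{Linear Algebra Appl.} \textbf{264}, 189--203.

\bibitem{HH} Hall, P. and Heyde, C. C. (1980). \emph{Martingale Limit Theory and Its Application}. Academic Press.

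\bibitem{HL} H\"ausler, E. and Luschgy, H. (2015). \emph{Stable Convergence and Stable Limit Theorems}. Springer.

\bibitem{IKP} Isp\'any, M., K\"ormendi, K. and Pap, G. (2014). Asymptotic behavior of CLS estimators for 2-type doubly symmetric critical Galton--Watson processes with immigration. \emph{Bernoulli} \textbf{20}, 2247--2277.

\bibitem{IP} Isp\'any, M. and Pap, G. (2010). A note on weak convergence of random step processes. \emph{Acta Math. Hungar.} \textbf{126}, 381--395.

\bibitem{KS} Kesten, H. and Stigum, B. P. (1966). Additional limit theorems for indecomposable multidimensional Galton--Watson processes. \emph{Ann. Math. Statist.} \textbf{37}, 1463--1481.

\bibitem{KN} Klimko, L. A. and Nelson, P. I. (1978). On conditional least squares estimation for stochastic processes. \emph{Ann. Statist.} \textbf{6}, 629--642.

\bibitem{Kor} K\"ormendi, K. (2018). \emph{Estimation of the offspring means for critical 2-type Galton--Watson processes with immigration}. Ph.D. thesis, University of Szeged.

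\bibitem{KP} K\"ormendi, K. and Pap, G. (2018). Statistical inference of 2-type critical Galton--Watson processes with immigration. \emph{Stat. Inference Stoch. Process.} \textbf{21}, 169--190. We refer to the version arXiv:1502.04900.

\bibitem{LW} Lai, T. L. and Wei, C. Z. (1982). Least squares estimates in stochastic regression models with applications to identification and control of dynamic systems. \emph{Ann. Statist.} \textbf{10}, 154--166.

\bibitem{MT} Maaouia, F. and Touati, A. (2005). Identification of multitype branching processes. \emph{Ann. Statist.} \textbf{33}, 2655--2694.

\bibitem{Nie} Nielsen, B. (2008). Singular vector autoregressions with deterministic terms: strong consistency and lag order determination. Working paper, Nuffield College, University of Oxford.

\bibitem{PM1} Phillips, P. C. B. and Magdalinos, T. (2007). Limit theory for moderate deviations from a unit root. \emph{J. Econometrics} \textbf{136}, 115--130.

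\bibitem{PM2} Phillips, P. C. B. and Magdalinos, T. (2013). Inconsistent VAR regression with common explosive roots. \emph{Econometric Theory} \textbf{29}, 808--837.

\bibitem{SS} Shete, S. and Sriram, T. N. (2003). A note on estimation in multitype supercritical branching processes with immigration. \emph{Sankhy\=a} \textbf{65}, 107--121.

\bibitem{Sri} Sriram, T. N. (1994). Invalidity of bootstrap for critical branching processes with immigration. \emph{Ann. Statist.} \textbf{22}, 1013--1023.

\bibitem{WW} Wei, C. Z. and Winnicki, J. (1990). Estimation of the means in the branching process with immigration. \emph{Ann. Statist.} \textbf{18}, 1757--1773.

\end{thebibliography}

\end{document}
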